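\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{Invariance principle and CLT for the spiked eigenvalues of Fisher matrices with arbitrary dimensions, arbitrary populations and dependent coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
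\maketitle

\begin{abstract}
We derive the limiting distribution of the spiked eigenvalues of a Fisher matrix under one explicit condition on the sample sizes and the population spectrum. The dimension need not be proportional to either sample size, and it may approach or exceed both. There is no separate bound on the number of spikes or on the other population eigenvalues. A spike may approach its neighbours or the phase transition. We first prove an invariance principle, which allows dependent coordinates and shows that the population distributions enter only through two contractions of their fourth cumulants. One contraction changes the variance. The other shifts the mean, and it is negligible for independent coordinates. We then deduce a central limit theorem (CLT) and apply it to signal detection. Three Gaussian examples show that the condition is of the optimal order.

\medskip
\noindent\emph{MSC2020:} Primary 60B20, 62H25; secondary 60F05.

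\noindent\emph{Keywords:} Fisher matrix, spiked model, exact separation, dependent coordinates, largest root test.
\end{abstract}

\section{Introduction}

Let $S_1,S_2$ be sample covariance matrices of independent samples of sizes $n_1,n_2$ from $p$-dimensional populations with covariance matrices $\Sigma_1,\Sigma_2$. Tests for $\Sigma_1=\Sigma_2$, and tests for a signal in noise of unknown covariance, use the roots of $\det(S_1-lS_2)=0$. When $S_2$ is invertible, these are the eigenvalues of the Fisher matrix $S_1S_2^{-1}$. An isolated eigenvalue of $\Sigma_1\Sigma_2^{-1}$ is called a spike. The law of the corresponding root determines the power of the largest root test, and it is the subject of this paper.

The one-sample spiked model goes back to Johnstone \cite{J01}. Its phase transition and the fluctuations above the transition were found in \cite{BBP,Paul,BY}, and general populations were treated in \cite{CHP,JB}. These works assume that the observations are linear images of vectors with independent coordinates. Recently, local laws have been proved when only the quadratic forms of the observations concentrate \cite{FMPW,MM}. Fourth-order corrections to linear spectral statistics of dependent data are studied in \cite{YZ}.

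For two samples, Dharmawansa, Johnstone and Onatski \cite{DJO} treated Gaussian data, and Wang and Yao \cite{WY} treated block-diagonal perturbations of the identity. Jiang, Hou, Bai and Li \cite{JHBL} proved a CLT for a fixed number of spikes added to a general bounded spectrum with a limiting distribution. Their entries are i.i.d.\ with tails $o(t^{-4})$, and their centring comes from \cite{JHH}. Xie, Zeng and Zhu \cite{XZZ} allowed $o(p^{1/6})$ divergent spikes, all other eigenvalues being equal. In these works $p/n_1\to c_1\in(0,\infty)$, $p/n_2\to c_2\in(0,1)$, the standardized coordinates are independent, and the spikes stay away from the phase transition.

We replace the assumptions on dimensions and spectra by the condition that one explicit number $L$, defined in \eqref{L}, tends to zero. The resulting CLT covers the setting of Theorem~3.1 of \cite{JHBL}, where $L$ is of order $p^{-1/2}$, and extends it in three ways.
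\begin{itemize}
\item[(a)] The ratios of $p,n_1,n_2$ are free, subject to $p\le n_1+n_2$, without which the roots are undefined. Both $S_1$ and $S_2$ may be singular. The largest root is covered when $n_2-p\to\infty$ arbitrarily slowly.
\item[(b)] The rest of the population spectrum may be unbounded, need not have a limit, and may contain proportionally many spikes. In the proportional regime, a spike may lie at any distance $\gg p^{-1/2}$ from another spike, or $\gg p^{-1/3}$ from a nondegenerate transition point.
\item[(c)] The coordinates may be dependent, provided that their quadratic forms have $2+\delta$ moments of the Gaussian order. The limit then has a nonzero mean in general, which we compute.
\end{itemize}
The condition $L\to0$ cannot be replaced by $L\le c$ for any $c>0$. We do not prove that it is necessary for every individual sequence of models. We keep the multiplicity of the spike under study fixed, and we treat the weak tail condition of \cite{JHBL} only when the effective sample size is proportional to $n_1+n_2$.

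The proof starts from a deterministic matrix and inserts the observations one at a time. This martingale interpolation was used by Cheng and Montanari \cite{CM} for positive definite matrices in ridge regression. It is a discrete form of the method of characteristics \cite{vSW}, and it is related to the barrier arguments of \cite{BSS,CT}. Here the matrix is indefinite and the spectral parameter is real, so there is no a priori bound on the inverse. We obtain one by following four derivatives of a modified log-determinant. The same argument identifies the ranks of the spiked roots.

Section~2 states the invariance principle, and Section~3 deduces the CLT. Section~4 gives applications. Section~5 examines the boundary of the condition on $L$. Section~6 contains the technical proofs.

\section{Invariance principle for generalized spiked Fisher matrices}

\subsection{Phase transition for the spiked eigenvalues}

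We consider a sequence of models with $n=n_1+n_2\to\infty$. For $a=1,2$, let $\Sigma_a$ be positive definite and nonrandom, and let
\[
S_a=\frac1{n_a}\sum_{i=1}^{n_a}\Sigma_a^{1/2}x_{ai}x_{ai}^*\Sigma_a^{1/2},
\qquad
\Sigma_1^{1/2}\Sigma_2^{-1/2}=\sum_{j=1}^p\sqrt{\beta_j}\,u_{1j}u_{2j}^*.
\]
The second formula is a singular value decomposition, with $\beta_1\ge\dots\ge\beta_p$. If $S_1+S_2$ is invertible, define $l_1\ge\dots\ge l_p$ in $[0,\infty]$ by requiring that $l_j/(1+l_j)$ be the eigenvalues of $S_1(S_1+S_2)^{-1}$. For $\lambda>0$, the number of $l_j>\lambda$ is the number of positive eigenvalues of $S_1-\lambda S_2$.

Fix $m\ge1$. Let $J=\{j_0+1,\dots,j_0+m\}$ be a set of ranks, and let $\alpha>0$ differ from all $\beta_j$ with $j\notin J$. The main case is a spike of multiplicity $m$, that is, $\beta_j=\alpha$ for $j\in J$. Both $\alpha$ and $j_0$ may depend on $n$. For $j\notin J$ put
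\[
z_{1j}=\frac{\beta_j}{\beta_j-\alpha},\qquad z_{2j}=\frac{\alpha}{\alpha-\beta_j}=1-z_{1j},
\]
and define
\begin{gather}
N_a=n_a-\sum_{j\notin J}z_{aj},\qquad N=\frac{N_1N_2}{N_1+N_2},\qquad
\psi=\alpha\,\frac{N_1/n_1}{N_2/n_2},\label{psi}\\
\kappa=\sum_{j\notin J}\frac{\alpha\beta_j}{(\beta_j-\alpha)^2},\qquad q=N-\kappa,\qquad n_*=\min(n_1,n_2,N_1,N_2).\notag
\end{gather}
Here $\psi$ is the finite-sample form of the centring in \cite{JHH,JHBL}, and $q$ is an effective sample size. Note that $N_1+N_2=n-p+m$. When $q>0$, set
\begin{equation}\label{L}
L=\frac{n_*+\Theta}{q^{3/2}},\qquad
\Theta=\sum_{j\notin J:\ \alpha/2\le\beta_j\le2\alpha}\Big|\frac{\beta_j}{\alpha}-1\Big|^{-3}.
\end{equation}

\begin{description}
\item[Assumption 1.] The vectors $x_{ai}$ are independent, and $x_{ai}$ has the law of a vector $x_a$ with $\E x_a=0$ and $\E x_ax_a^*=I$. Either all vectors and matrices are real, or $\E x_ax_a^T=0$ (the complex case).
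\item[Assumption 2.] $p\le n$, $q>0$ and $L\to0$. The numbers $b_j=\sqrt q\,(\beta_j/\alpha-1)$, $j\in J$, are bounded.
\item[Assumption 3.] One of the following holds.

(a) There are constants $\delta\in(0,1]$ and $K$ such that, for $a=1,2$ and all matrices $A$,
\[
\E|x_a^*Ax_a-\tr A|^{2+\delta}\le K\|A\|_F^{2+\delta}.
\]
In the complex case, also $\E|x_a^TAx_a|^2\le K\|A\|_F^2$.

(b) For some $c>0$, $q\ge cn$ and $L=O(n^{-c})$. The coordinates of $x_a$ are i.i.d.\ copies of a fixed variable $X_a$, and $t^4\PP(|X_a|>t)\to0$ as $t\to\infty$. If $\E|X_a|^4=\infty$, then $\E[|X_a|^4;|X_a|\le\sqrt n]\,\|u_{aj}\|_4^4\to0$ for $j\in J$.
\end{description}
Condition (a) holds for independent coordinates with bounded moments of order $4+2\delta$ \cite[Lemma~B.26]{BS}. It also holds for real vectors with dimension-free convex concentration \cite{Ad}.

Let $\sigma=(\sigma_1,\sigma_2)^T=(1,-1)^T$. Since $z_{1j}+z_{2j}=1$ and $\sum_jz_{1j}z_{2j}=-\kappa$,
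\begin{equation}\label{Gamma}
\Gamma:=\diag(n_1,n_2)-\Big(\sum_{j\notin J}z_{aj}z_{bj}\Big)_{a,b}=\diag(N_1,N_2)-\kappa\sigma\sigma^T .
\end{equation}
The next proposition shows that $q>0$ is the usual condition $\psi'(\alpha)>0$ for a distant spike.

\begin{proposition}\label{PT}
Let $p\le n$ and $N_2\ne0$. As a function of $\alpha$, with the $\beta_j$, $j\notin J$, held fixed,
\[
\psi'(\alpha)=\frac{n_2(N_1+N_2)}{n_1N_2^2}\,q .
\]
If $q>0$, then $\Gamma$ is positive definite and
\[
\det\Gamma=q(N_1+N_2),\quad \sigma^T\Gamma^{-1}\sigma=\frac1q,\quad
q\le\Gamma_{aa}\le\min(n_a,N_a),\quad \frac q{n_1}+\frac q{n_2}\le1 .
\]
In particular $\sum_jz_{aj}^2\le n_a$, $\kappa\le N_a$ and $q\ge L^{-2}$.
\end{proposition}

\begin{proof}
The derivative follows from $\alpha N_1'=-\kappa=-\alpha N_2'$. If $q>0$, then $N_1N_2>0$ and $N_1+N_2>0$, so $N_a>N>\kappa$. The two identities follow from the second form of $\Gamma$, and they show that $\Gamma\succ0$. The inequalities follow from $\Gamma_{aa}\,\sigma^T\Gamma^{-1}\sigma\ge1$, $\Gamma\preceq\diag(n_1,n_2)$ and $L\ge n_*q^{-3/2}\ge q^{-1/2}$.
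\end{proof}

\begin{remark}
In the setting of \cite{JHBL}, $p/n_1\to c_1\in(0,\infty)$, $p/n_2\to c_2\in(0,1)$, the ratios $\beta_j/\alpha$, $j\notin J$, stay away from $1$, and the limiting function $\psi$ has positive derivative at the spike. Hence $q\asymp n$ and $L\asymp n^{-1/2}$. Assumptions~3 and~4 of that paper then give Assumption~3(b).
\end{remark}

\subsection{Invariance principle theorem}

For a Hermitian $p\times p$ matrix $H$, let $H^\circ$ be the principal submatrix with indices outside $J$. If $H^\circ$ is invertible, let $G$ be its inverse, padded with zeros to size $p\times p$. Let $V$ consist of the columns of $I-GH$ with indices in $J$. Then $\mathcal S(H)=V^*HV$ is the Schur complement of $H^\circ$. Suppose that $H$ is replaced by $H+uCC^*$, with $u$ real, and put $F=I+uC^*GC$. By Woodbury's formula, $\det H^\circ$ is multiplied by $\det F$, and
\begin{equation}\label{wood}
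G\mapsto G-uGCF^{-1}C^*G,\quad V\mapsto V-uGCF^{-1}C^*V,\quad
\mathcal S\mapsto\mathcal S+uV^*CF^{-1}C^*V .
\end{equation}

Let $\Lambda_1$ and $\Lambda_2$ be the $p\times p$ matrices whose $j$th rows are $\{\beta_j/(\alpha n_1)\}^{1/2}u_{1j}^*$ and $n_2^{-1/2}u_{2j}^*$. Put $A_a=\sum_i\Lambda_ax_{ai}x_{ai}^*\Lambda_a^*$. The pair $(A_1,A_2)$ is congruent to $(S_1/\alpha,S_2)$. For fixed real $s$ and large $n$, define
\begin{equation}\label{Hs}
\theta_a=\frac{N_a+\sigma_as\sqrt q}{n_a}>0,\qquad H(s)=\frac{A_1}{\theta_1}-\frac{A_2}{\theta_2},\qquad
\lambda_s=\psi\,\frac{1+s\sqrt q/N_1}{1-s\sqrt q/N_2}.
\end{equation}
Then $H(s)$ is congruent to $S_1-\lambda_sS_2$.

We now describe the limit. Let $x_0$ be a standard Gaussian vector, real or complex like the data, and put
\[
\K_a(A,B)=\E(x_a^*Ax_a)(x_a^*Bx_a)-\E(x_0^*Ax_0)(x_0^*Bx_0).
\]
Under Assumption~3(b) with $\E|X_a|^4=\infty$, put $\K_a=0$. Let $U_a=(u_{aj})_{j\in J}$ and $\Pi_a=\sum_{j\notin J}z_{aj}u_{aj}u_{aj}^*$. Let $\mathsf c=2$ in the real case and $\mathsf c=1$ in the complex case. Define a Gaussian Hermitian $m\times m$ matrix $\Omega_n$, real in the real case, by requiring for all matrices $A$ of the same type that
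\begin{align}
\E\tr(A\Omega_n)&=\tr\{A\diag(b_j)\}-\sum_{a=1}^2\sigma_a\frac{\sqrt q}{n_a}\,\K_a(\Pi_a,U_aAU_a^*),\label{mean}\\
\Var\tr(A\Omega_n)&=\mathsf c\tr A^2+\sum_{a=1}^2\frac q{n_a}\,\K_a(U_aAU_a^*,U_aAU_a^*).\label{var}
\end{align}
By Proposition~\ref{PT}, $q/n_1+q/n_2\le1$ and $\|\Pi_a\|_F^2\le n_a$. Hence \eqref{var} is nonnegative and $\Omega_n$ is tight. We write $Y_n\approx Y_n'$ if the bounded Lipschitz distance between the two laws tends to zero.

\begin{theorem}[Invariance principle]\label{IP}
Let Assumptions 1--3 hold, and fix $s\in\mathbb R$. With probability tending to one, $H(s)^\circ$ is invertible and has exactly $j_0$ positive eigenvalues. Moreover,
\[
\sqrt q\,\mathcal S(H(s))\approx\Omega_n-sI_m .
\]
\end{theorem}

The proof is in Section~6. In the following cases the limit simplifies.

\begin{corollary}\label{cor}
Let Assumptions 1--3 hold.

(i) If $q/n_a\to0$, the terms of sample $a$ in \eqref{mean} and \eqref{var} tend to zero. If this holds for both samples, then $\Omega_n-\diag(b_j)$ converges in law to the Gaussian orthogonal ensemble (GOE), or to the unitary ensemble in the complex case.

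(ii) If $x_a$ has i.i.d.\ coordinates $X_a$ with finite fourth moment, its term in \eqref{mean} tends to zero. Its term in \eqref{var} is $(q/n_a)(\E|X_a|^4-1-\mathsf c)\sum_i(U_aAU_a^*)_{ii}^2$.
\end{corollary}

\begin{proof}
The terms in (i) are $O(\sqrt{q/n_a})$. In (ii), $\K_a(A,B)=(\E|X_a|^4-1-\mathsf c)\sum_iA_{ii}B_{ii}$, and $\|\Pi_a\|\le2+2\Theta^{1/3}\le4L^{1/3}\sqrt q$. So the term in \eqref{mean} is $O(L^{1/3}\E|X_a|^4)$.
\end{proof}

\section{CLT for generalized spiked Fisher matrices}

Define the normalized roots
\[
\omega_j=\frac N{\sqrt q}\Big(\frac{l_j}{\psi}-1\Big),\qquad j\in J .
\]

\begin{theorem}\label{CLT}
Let Assumptions 1--3 hold. Then $S_1+S_2$ is invertible with probability tending to one, and
\[
(\omega_{j_0+1},\dots,\omega_{j_0+m})\approx(\lambda_1(\Omega_n),\dots,\lambda_m(\Omega_n)),
\]
where $\lambda_i(\cdot)$ is the $i$th largest eigenvalue. In particular, for a simple spike $\alpha=\beta_j$ and real Gaussian data, $\omega_j$ converges in law to $\mathcal N(0,2)$.
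\end{theorem}

\begin{proof}
Multiplying $H(s)$ by a scalar that tends to $1$ gives a linear pencil:
\[
\widetilde H(s):=\Big(1+\frac{s\sqrt q}{N_1}\Big)\Big(1-\frac{s\sqrt q}{N_2}\Big)H(s)=H(0)-sB,\qquad
B=\frac{\sqrt q\,(n_1A_1+n_2A_2)}{N_1N_2}\succeq0 .
\]
So Theorem~\ref{IP} also holds for $\widetilde H(s)$. Write $W(s)=\sqrt q\,\mathcal S(\widetilde H(s))$, and let $G,V$ be associated with $H(0)$.

Fix $s_0>0$. With probability tending to one, the two matrices $\widetilde H(\pm s_0)^\circ$ are invertible and have the same inertia. The ordered eigenvalues of $\widetilde H(s)^\circ$ are nonincreasing in $s$, so this matrix is then invertible for all $|s|\le s_0$. This means that $\|B^{1/2}GB^{1/2}\|<1/s_0$. As $s_0$ is arbitrary, the norm tends to zero in probability. With $D=\sqrt q\,V^*BV$, formula \eqref{wood} gives, for each fixed $s$,
\[
W(s)=W(0)-s\sqrt q\,V^*B^{1/2}(I-sB^{1/2}GB^{1/2})^{-1}B^{1/2}V=W(0)-sD+o_P(\|D\|).
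\]
Taking $s=1$ shows that $D$ is tight. Hence
\[
D-I=s^{-1}\big[W(0)-\{W(s)+sI\}\big]+o_P(1).
\]
Both $W(0)$ and $W(s)+sI$ are $\approx\Omega_n$. Letting $n\to\infty$ and then $s\to\infty$ gives $D\to I$ in probability. Therefore
\begin{equation}\label{lin}
W(s)=W(0)-sI+o_P(1)\quad\text{for each fixed }s.
\end{equation}

For large $s$, the matrix $H(s)$ is thus invertible with probability close to one. A null vector of $A_1+A_2$ is a null vector of $H(s)$, which proves the first assertion. Inertia is additive over a Schur complement. So, with probability tending to one, $l_{j_0+i}>\lambda_s$ if and only if $\lambda_i(W(s))>0$. Also $N(\lambda_s/\psi-1)/\sqrt q\to s$. Applying \eqref{lin} on a fine finite grid of values of $s$ gives $\omega_{j_0+i}-\lambda_i(W(0))\to0$ in probability. Since $W(0)\approx\Omega_n$, the theorem follows.
\end{proof}

\section{Applications}

The data in this section and the next are real.

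\subsection{Signal detection}

Suppose that the second sample contains only noise and that the first also contains a signal, so that $\Sigma_1=\Sigma_2+vv^T$. Then $\beta_1=\alpha=1+v^T\Sigma_2^{-1}v$, and the other $\beta_j$ equal $1$. With $J=\{1\}$,
\[
N_1=n_1+\frac{p-1}{\alpha-1},\qquad N_2=n_2-\frac{(p-1)\alpha}{\alpha-1},\qquad\kappa=\frac{(p-1)\alpha}{(\alpha-1)^2}.
\]
Let Assumptions 1--3 hold, and let the variance of the normal variable $\Omega_n$ be bounded below. By Theorem~\ref{CLT}, the test that rejects when $l_1$ exceeds a nonrandom value $c_n$ has power
\[
\PP\big\{\Omega_n>N(c_n/\psi-1)/\sqrt q\big\}+o(1).
\]
Under Assumption~3(a), this covers the following situations.

\emph{Few noise-only observations.} Let $n_1\asymp p$, $d=n_2-p+1\to\infty$, $d=o(p)$, and $\alpha=1+u(p-1)/d$ with $u>2$ fixed. Then $N\sim d(1-1/u)$, $q\sim d(1-2/u)$ and $L=O(d^{-1/2})$. By Corollary~\ref{cor}(i), whatever the population distributions,
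\[
\sqrt d\,\Big(\frac{l_1}\psi-1\Big)\Rightarrow\mathcal N\Big(0,\frac{2u(u-2)}{(u-1)^2}\Big).
\]

\emph{Few observations with signal.} Let $p/n_2\to c_2<1$, $n_1\to\infty$, $n_1=o(p)$, and $\alpha=u\sqrt{p/n_1}$ with $u^2(1-c_2)>1$. Then $q\sim n_1[1-1/\{u^2(1-c_2)\}]$ and $L=O(n_1^{-1/2})$.

\emph{Dependent coordinates.} Let $\Sigma_2=I$, $\Sigma_1=\diag(\alpha,1,\dots,1)$, and let $x_2$ be Gaussian. Let the first coordinate $\xi$ of $x_1$ be standard normal. Given $\xi$, let the other coordinates be i.i.d.\ $\mathcal N(0,1+\phi(\xi)/\sqrt p)$, where $\phi$ is bounded and $\E\phi(\xi)=0$. Conditioning on $\xi$ verifies Assumption~3(a). We get $\Var\Omega_n=2$ and
\[
\E\Omega_n=\frac{(p-1)\sqrt q}{n_1\sqrt p\,(\alpha-1)}\,\E\{\xi^2\phi(\xi)\}.
\]
For a fixed distant spike in the proportional regime, this is of order one unless $\E\{\xi^2\phi(\xi)\}=0$. So the centring for independent coordinates fails here, although the variance is unchanged.

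\subsection{Many spikes and singular sample covariance matrices}

Let $p\asymp n_1\asymp n_2$ and $\limsup p/n_2<1$. Suppose that there are any number of simple spikes, with consecutive ratios bounded below by a constant larger than $1$, and that the remaining eigenvalues equal $1$. For a divergent spike of rank $j$, we have $N_1=n_1-j+o(n)$, $N_2=n_2-p+j+o(n)$ and $\kappa=o(n)$. Thus $L=O(n^{-1/2})$ whenever $\limsup j/n_1<1$. This may be compared with the bound $o(n^{1/6})$ on the number of spikes in \cite{XZZ}.

Next let $n_1=n_2$ and $p=2k+1$, with $k/n_1\to c\in(1/2,1)$. Both $S_1$ and $S_2$ are singular. Let the population eigenvalues be $\beta$ and $1/\beta$, each $k$ times, together with $\alpha=1$. Then $\psi=1$, $N=(n_1-k)/2$ and $q=N-2k\beta/(\beta-1)^2$. If $4c\beta<(1-c)(\beta-1)^2$, then $L=O(n^{-1/2})$, and Theorem~\ref{CLT} applies to the median root.

\section{Boundary cases}

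The three examples below concern a close neighbour, a bounded number of residual degrees of freedom, and the phase transition.

\begin{proposition}
Let the data be Gaussian, $J=\{1\}$ and $\alpha=\beta_1$. For every $c>0$, each of the following families contains a sequence with $q>0$ and $\limsup L\le c$ along which $\omega_1$ does not converge in law to $\mathcal N(0,2)$.
\begin{itemize}
\item[(i)] $p=2$, $n_1=n_2$ and $\beta_1/\beta_2-1\asymp n^{-1/2}$.
\item[(ii)] $\beta_2=\dots=\beta_p=1$ and $n_2-p$ is fixed.
\item[(iii)] $\beta_2=\dots=\beta_p=1$, $n_1=n_2=2(p-1)$, and $\alpha$ exceeds the transition point by a multiple of $n^{-1/3}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take $\beta_1=1$ and $\beta_2=1-b\sqrt{2/n_1}$ with $b>1$. Then $L\to(b^2-1)^{-3/2}$. Theorem~\ref{CLT} applied with $J=\{1,2\}$ shows that $\omega_1$ converges to a nonconstant affine function of $\lambda_1(\diag(0,-b)+\mathrm{GOE})$. This eigenvalue is half the trace plus an independent, nonnegative, nonconstant variable. By Cram\'er's decomposition theorem it is not normal.

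(ii) Put $d=n_2-p+1\ge1$, let $n_1\to\infty$, and let $\alpha\to\infty$ sufficiently fast. Then $N,q,n_*\to d$ and $L\to d^{-1/2}$. For fixed dimensions and $\alpha\to\infty$, $l_1/\alpha$ converges in law to a ratio $(\chi^2_{n_1}/n_1)/(\chi_d^2/n_2)$ of independent variables. Hence $\omega_1\Rightarrow\sqrt d\,(d/\chi_d^2-1)$.

(iii) Here $\psi(\alpha)=\alpha(2\alpha-1)/(\alpha-2)$, whose derivative has a simple zero at $\alpha_c=2+\sqrt3$. Take $\alpha=\alpha_c+bn^{-1/3}$. Then $q\asymp bn^{2/3}$, $L\asymp b^{-3/2}$ and $\psi(\alpha)-\psi(\alpha_c)=O(n^{-2/3})$. By interlacing, $l_1$ is at least the largest root of a null Fisher matrix of dimension $p-1$. That root has a Tracy--Widom limit around $\psi(\alpha_c)$ on the scale $n^{-2/3}$ \cite{J08,HPZ}. For fixed $b$ this is also the order of $\sqrt q/N$. So every limit law of $\omega_1$ inherits the Tracy--Widom left tail bound $\exp(-c'|t|^3)$ as $t\to-\infty$, which excludes $\mathcal N(0,2)$.

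In each case, take $b$ or $d$ large.
\end{proof}

\section{Technical proofs}

We prove Theorem~\ref{IP}. The number $s$ is fixed and $n$ is large. Constants in $\lesssim$ and $O(\cdot)$ may depend on $m$, $s$, the constants in the assumptions, and the order of a derivative. For arrays of bounded size, $|\cdot|$ is the Euclidean norm.

\subsection{Scales and deterministic quantities}

Put
\[
d_a=\min(n_a,N_a),\quad\eta_a=d_a^{-1/2},\quad\eta=n_*^{-1/2},\quad\varepsilon=q/n_*\le1,\quad\ell=L^{1/5}.
\]
Then $\eta\le\ell^5\varepsilon^{3/2}$. We insert the observations in steps $k=0,\dots,n-1$; state $k$ is the configuration after $k$ insertions. Let $M_{a,k}$ be $d_a$ plus the number of observations of sample $a$ not yet inserted. Put $t_{a,k}=d_a/M_{a,k}$, so that $t_{a,0}\le1/2$ and $t_{a,n}=1$.

Step $k$ inserts the next observation $x$ of the sample $a=a(k)$ with the smaller value of $t_{a,k}$, taking $a=1$ in a tie. Call this value $t_k$, and set
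\begin{gather*}
\tau_k=\eta_at_k=\frac1{\eta_aM_{a,k}},\qquad\varepsilon_k=\varepsilon+1-t_k,\qquad
\gamma_k=\frac{\sqrt\varepsilon}{\varepsilon_k},\qquad\rho_k=\frac1{\sqrt{t_k\varepsilon_k}},\\
h_k=\tau_k^2\rho_k^2,\qquad\pi_k=\ell\gamma_k,\qquad\chi_k=\pi_k/\rho_k=\ell\sqrt{\varepsilon t_k/\varepsilon_k}.
\end{gather*}
Below, $\pi_k$ and $\rho_k$ bound the operator and Frobenius norms of a rescaled inverse. We usually drop the index $k$, except in $\varepsilon_k$. The definitions give
\begin{equation}\label{sc}
\begin{gathered}
\tfrac12\sqrt\varepsilon\le\gamma\le\varepsilon_k^{-1/2}\le\min(\rho,\varepsilon^{-1/2}),\qquad
\tau\le\eta\lesssim\pi,\qquad\eta/\varepsilon_k\lesssim\min(\pi,\pi^3),\\
\tau/\sqrt\varepsilon\lesssim\ell^4\chi,\qquad\sqrt h\le\chi\le\ell .
\end{gathered}
\end{equation}
A step increases $t_{a,k}$ by $\tau^2(1+O(\eta^2))$, which is small compared with both $t_k$ and $\varepsilon$. So sums over the steps of each sample are comparable with integrals in $t$. The substitution $u=\varepsilon t/(\varepsilon+1-t)$ gives, for each fixed $c>0$,
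\begin{equation}\label{sums}
\sum_kh\chi^c\lesssim\ell^c\int_0^1u^{c/2-1}du\lesssim\ell^c,\qquad
\sum_k\tau^2(1+\gamma^2+\gamma\rho)\lesssim1 .
\end{equation}

Define the $2\times2$ matrices $\boldsymbol\eta=\diag(\eta_a)$, $r=\diag(r_a)$ with $r_a=1+d_a/n_a$, $\hat\Gamma=\boldsymbol\eta\Gamma\boldsymbol\eta$, and $T_k=\diag(1-t_{a,k})$. Thus $T_0=r^{-1}$ and $T_n=0$. Put
\[
R_*=\hat\Gamma^{-1}-r,\qquad\Phi_k=(I+R_*T_k)^{-1},\qquad R_k=\Phi_kR_*,\qquad
g_k=\sqrt q\,\Phi_k\hat\Gamma^{-1}\boldsymbol\eta\sigma .
\]
The matrices $R_k$ and $T_k\Phi_k$ are symmetric. We have $\Phi_0=r\hat\Gamma$, $R_0=r-r\hat\Gamma r$ and $g_0=\sqrt q\,r\boldsymbol\eta\sigma$. Let $\Psi_k=\Phi_{k+1}\Phi_k^{-1}$, so that $R_{k+1}=\Psi_kR_k$ and $g_{k+1}=\Psi_kg_k$. Let $\e_1,\e_2$ be the standard basis of $\mathbb R^2$.

\begin{lemma}\label{ric}
The matrices $\Phi_k$ exist, and $\|R_k\|\lesssim1/\varepsilon_k$, $\|\Phi_k\|\lesssim1$, $|g_k|\lesssim\gamma_k$. For $k\le l$, the matrix $\Phi_l\Phi_k^{-1}=\Phi_l+R_lT_k$ has norm $\lesssim\gamma_l/\gamma_k$. Moreover,
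\begin{equation}\label{Psi}
\Psi_k=I+\tau^2R_k\e_a\e_a^T+O(\ell^{10}\varepsilon\tau^2),\qquad\sum_k\tau^2(\e_a^Tg_k)^2\to1 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{PT}, $\tr\hat\Gamma\le2$ and $\det\hat\Gamma=q(N_1+N_2)/(d_1d_2)\ge\varepsilon$. Hence $I/2\preceq\hat\Gamma^{-1}\preceq2I/\varepsilon$ and $\|R_*\|\le2/\varepsilon$. If $1-t_k\le\varepsilon/4$, a Neumann series bounds $R_k$.

Otherwise both diagonal entries of $T_k$ are of order $\varepsilon_k$. Indeed, a sample not yet used has $t_{b,k}\le1/2$, and a sample already used has $t_{b,k}\le t_k+2\varepsilon/q$. Since $r\preceq T_k^{-1}$ and $r\preceq2I$,
\[
T_k^{-1}+R_*\succeq T_k^{-1}-r+r/4\succeq T_k^{-1}/4 .
\]
So $R_k=T_k^{-1}-T_k^{-1}(T_k^{-1}+R_*)^{-1}T_k^{-1}$ has norm $\lesssim1/\varepsilon_k$.

The other bounds follow from $\Phi_k=I-R_kT_k$ and $|g_0|\lesssim\sqrt\varepsilon$. The expansion follows from $\Psi_k=I+R_{k+1}(T_k-T_{k+1})$, with an error $O(\tau^2\eta^2/\varepsilon_k^2)$. Finally,
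\[
g_{k+1}^T(T_k-T_{k+1})g_k=g_n^T(T_k\Phi_k-T_{k+1}\Phi_{k+1})g_n .
\]
These terms sum to $g_n^T\hat\Gamma g_n=q\,\sigma^T\Gamma^{-1}\sigma=1$. Now use $|g_{k+1}-g_k|\lesssim\gamma/q$ and \eqref{sums}.
\end{proof}

\subsection{The interpolation}

For $y\in\mathbb R^2$, define
\[
H_k(y)=\sum_{b=1}^2\sigma_b\Big\{(M_{b,k}e^{\eta_by_b}-d_b)\Lambda_b\Lambda_b^*
+\frac1{\theta_b}\sum_{i\ \text{inserted}}\Lambda_bx_{bi}x_{bi}^*\Lambda_b^*\Big\}.
\]
Then $H_0(0)=\diag(\beta_j/\alpha-1)$, and $H_n(0)$ is the matrix $H(s)$ of \eqref{Hs}. Let $G,V$ be associated with $H_k(y)$, and put
\begin{gather*}
f_k(y)=\log|\det H_k(y)^\circ|+\sum_bM_{b,k}(\theta_be^{\eta_by_b}-\eta_by_b),\qquad w_k(y)=\sqrt q\,\mathcal S(H_k(y)),\\
C_b=(\eta_bM_{b,k}e^{\eta_by_b})^{1/2}\Lambda_b,\qquad P_{bc}=\sigma_bC_b^*GC_c,\qquad V_b=q^{1/4}C_b^*V .
\end{gather*}
Note that $P_{21}=-P_{12}^*$. All derivatives are in $y$. Since $\partial_bH_k=\sigma_bC_bC_b^*$,
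\begin{equation}\label{der}
\begin{aligned}
\partial_bf&=\tr P_{bb}+\eta_bM_b(\theta_be^{\eta_by_b}-1),&\partial_bw&=\sigma_bV_b^*V_b,\\
\partial_iP_{bc}&=\tfrac12\eta_i(\delta_{ib}+\delta_{ic})P_{bc}-P_{bi}P_{ic},&
\partial_iV_b&=\tfrac12\eta_i\delta_{ib}V_b-\sigma_b\sigma_iP_{bi}V_i .
\end{aligned}
\end{equation}

For step $k$, let $y_*=-\tau'\e_a$, where $\tau'=-\eta_a^{-1}\log(1-1/M_{a,k})=\tau+O(\eta\tau^2)$. Then
\[
H_{k+1}(y)=H_k(y+y_*)+\sigma_a\theta_a^{-1}\Lambda_axx^*\Lambda_a^* .
\]
Using the quantities of state $k$, define
\begin{gather*}
Q=x^*P_{aa}x-\tr P_{aa},\qquad Z=\sigma_aV_a^*(xx^*-I)V_a,\\
\fa=\tau(\partial_aw+Z)=\tau\sigma_aV_a^*xx^*V_a,\qquad\fb=\tau(\partial_af+Q).
\end{gather*}
By \eqref{der}, $1+\fb=\theta_ae^{\eta_ay_a}+\tau x^*P_{aa}x$. The rank-one term therefore multiplies $\det H_k^\circ$ by $(1+\fb)/(\theta_ae^{\eta_ay_a})$, evaluated at $y+y_*$. The second term of $f$ changes by $\eta_ay_a$ plus a constant. So \eqref{wood} gives the exact recursions
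\begin{equation}\label{rec}
f_{k+1}(y)=\big(f_k+\log|1+\fb|\big)(y+y_*)+\text{const},\qquad
w_{k+1}(y)=\Big(w_k+\frac{\fa}{1+\fb}\Big)(y+y_*).
\end{equation}

We need identities that bound the matrices $P_{bc}$ in terms of $f$. Put $D_b=\eta_bI/2-P_{bb}$ and $E_b=\partial_bP_{bb}=\eta_b^2I/4-D_b^2$. For $c\ne b$, \eqref{der} reads
\begin{equation}\label{words}
\partial_cP_{bb}=-P_{bc}P_{cb},\qquad\partial_bP_{bc}=D_bP_{bc},\qquad\partial_cP_{bc}=P_{bc}D_c .
\end{equation}
Repeated differentiation gives, for all $b,c$,
\begin{align}
\partial_b^2f&=\eta_b\partial_bf+t_b^{-1}-\|P_{bb}\|_F^2,\qquad\partial_1\partial_2f=\|P_{12}\|_F^2,\label{i2}\\
\partial_b^2\partial_cf&=\eta_b\partial_b\partial_cf-2\tr(P_{bb}\,\partial_cP_{bb}),\label{i3}\\
\partial_b^3\partial_cf&=\eta_b^2\partial_b\partial_cf-6\tr(E_b\,\partial_cP_{bb}),\label{i4}\\
\partial_1^2\partial_2^2f&=-2\|P_{12}P_{21}\|_F^2-4\tr(D_1P_{12}D_2P_{21}).\label{i5}
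\end{align}
By Cauchy--Schwarz and $D_b^2=\eta_b^2I/4-E_b$,
\[
|\tr(D_1P_{12}D_2P_{21})|\le\|D_1P_{12}\|_F\|D_2P_{21}\|_F\le\eta^2\partial_1\partial_2f+\max_b\|E_b\|_F\,\|P_{12}P_{21}\|_F .
\]
Define $\Upsilon\ge0$ by $\Upsilon^4=\|E_1\|_F^2+\|E_2\|_F^2+\|P_{12}P_{21}\|_F^2$. Using first \eqref{i4} and then \eqref{i5}, we obtain
\begin{equation}\label{equiv}
\Upsilon^4\lesssim|\nabla^4f|+\eta^2|\nabla^2f|,\qquad|\nabla^4f|\lesssim\Upsilon^4+\eta^2|\nabla^2f| .
\end{equation}

\subsection{Regular states}

Let $\bar f_k(y)=s\,g_k^Ty-\frac12y^TR_ky$, and define the errors
\[
\cE_k^j=\nabla^j(f_k-\bar f_k)(0),\quad1\le j\le4,\qquad\cE_k^w=\nabla w_k(0)-g_k\otimes I_m .
\]
Call state $k$ \emph{regular} if $H_k(0)^\circ$ is invertible, $|\cE_k^j|\le\pi^j$ for $1\le j\le4$, and $|\cE_k^w|\le\sqrt\ell\,\gamma$. Put $\rho_{(b)}=(t_{b,k}\varepsilon_k)^{-1/2}$, so that $\pi\le\rho_{(b)}\le\rho$.

\begin{lemma}\label{init}
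$|\cE_0^j|\lesssim\ell\pi_0^j$ for $1\le j\le4$, and $|\cE_0^w|\lesssim\ell\gamma_0$.
\end{lemma}

\begin{proof}
Recall that $\gamma_0\asymp\sqrt\varepsilon$ and $q^{-1/2}\le\ell^5$. At $k=0$ and $y=0$,
\begin{equation}\label{P0}
P_{bb}=\eta_br_b\Pi_b,\qquad V_b=(\sqrt q\,\eta_br_b)^{1/2}U_b\{I+O(q^{-1/2})\},\qquad\|P_{12}\|_F^2=\eta_1\eta_2r_1r_2\kappa .
\end{equation}
This gives the bound on $\cE_0^w$, and $\nabla f_0=sg_0$. By \eqref{i2} and \eqref{Gamma}, $\nabla^2f_0+R_0=\diag(\eta_b\partial_bf_0)=O(\eta\sqrt\varepsilon)$, which bounds $\cE_0^2$.

The matrix $\partial_cP_{bb}$ is diagonal in the basis $(u_{bj})$. Its entries vanish for $j\in J$, and for $j\notin J$ they are
\[
\pm\eta_b\eta_cr_br_cz_{1j}z_{2j}-\delta_{bc}r_bz_{bj}/n_b .
\]
If $\beta_j\in[\alpha/2,2\alpha]$, then $|z_{1j}|,|z_{2j}|\le2|\beta_j/\alpha-1|^{-1}$. Otherwise both are at most $2$. Also $\sum_jz_{bj}^2\le n_b$ and $\sum_j|z_{1j}z_{2j}|\le N_b$. Hence
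\[
\sum_j|z_{bj}z_{1j}z_{2j}|\lesssim d_b+\Theta,\qquad\sum_jz_{1j}^2z_{2j}^2\lesssim n_*+\Theta^{4/3}.
\]
Now \eqref{i3} gives $|\cE_0^3|\lesssim\eta+\eta^3\Theta=L\varepsilon^{3/2}$. Similarly, \eqref{equiv} gives $|\cE_0^4|\lesssim\eta^2+\eta^4\Theta^{4/3}\lesssim L^{4/3}\varepsilon^2$.
\end{proof}

\begin{lemma}\label{reg}
Let state $k<n$ be regular. On the segment from $0$ to $y_*$, the matrix $H_k(y)^\circ$ is invertible and
\begin{gather*}
|\nabla^j(f-\bar f)|\lesssim\pi^j\quad(j\ge1),\qquad|\nabla^{j+1}f|\lesssim\gamma^j/\sqrt\varepsilon\quad(j\ge0),\qquad|\nabla f-sg_k|\lesssim\pi,\\
\|P_{bc}\|\lesssim\pi,\qquad\|P_{bc}\|_F\lesssim\rho_{(b)},\qquad\|\nabla^jP_{bb}\|_F\lesssim\pi^{j+1}\quad(j\ge1),\\
\|\nabla^jV_b\|\lesssim\sqrt\gamma\,\pi^j\quad(j\ge0).
\end{gather*}
\end{lemma}

\begin{proof}
At $y=0$ we have $|\nabla^2f|\lesssim1/\varepsilon_k$, so \eqref{equiv} and \eqref{sc} give $\Upsilon\lesssim\pi$. The definition of $\Upsilon$ gives $\|P_{bc}\|+\|D_b\|\lesssim\eta+\Upsilon$. On the segment, $\det H_k(y)^\circ/\det H_k(0)^\circ=\det\{I-uP_{aa}(0)\}$ with $0\le u\le\tau$. This is nonzero because $\tau\pi=\sqrt h\chi\to0$.

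By \eqref{words} and induction, a derivative of $P_{bb}$ of order $j\ge1$ is a sum of products of the matrices $D_c,E_c,P_{12},P_{21}$. Each product has degree $j+1$, where $E_c$ has degree two and the others have degree one. Each product contains a factor $E_c$ or two off-diagonal factors. The Schatten $4$-norm of $P_{12}$ is at most $\Upsilon$, so H\"older's inequality gives
\[
\|\nabla^jP_{bb}\|_F\lesssim(\eta+\Upsilon)^{j+1}.
\]
In particular $|\nabla\Upsilon^4|\lesssim(\eta+\Upsilon)^5$. Since $\tau\pi\to0$, it follows that $\Upsilon\lesssim\pi$ on the whole segment.

Every derivative of order at least five contains $\partial_b^3$ for some $b$. So \eqref{equiv} and the derivatives of \eqref{i4} give
\[
|\nabla^jf|\lesssim\eta^2|\nabla^{j-2}f|+\pi^j,\qquad j\ge4 .
\]
By Taylor's formula, the supremum $\mu$ of $|\nabla^2f|$ on the segment satisfies $\mu\lesssim1/\varepsilon_k+\tau\pi^3+\tau^2(\eta^2\mu+\pi^4)$. Thus $\mu\lesssim1/\varepsilon_k=\gamma/\sqrt\varepsilon$, and $|\nabla^4f|\lesssim\pi^4$. Integration from $0$ and \eqref{sc} give the bounds of lower order. Induction gives those of higher order.

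The bound on $\|P_{bc}\|_F$ follows from \eqref{i2}. Finally, $\|V_b(0)\|^2=\|\partial_bw(0)\|\lesssim\gamma$, and \eqref{der} with Gronwall's inequality gives the bounds on $V_b$.
\end{proof}

\subsection{Truncation and good steps}

Under Assumption~3(b), we first modify the entries. Let $X=X_a$ and
\[
\varpi=n^{-1}\E[|X|^2;|X|>\sqrt n]=o(n^{-2}).
\]
On an enlarged space, choose an event of probability $\varpi$ that contains $\{|X|>\sqrt n\}$. Given this event, $|X|^2$ has mean at most $2n$. On the event, replace $X$ by a Gaussian variable with the same conditional mean and covariance, regarding $X$ as a vector in $\mathbb R^2$ in the complex case. Do this independently for all entries.

There are at most $n^2$ entries, so the data are unchanged with probability tending to one. The first two moments are preserved exactly. The new fourth moment is $\E[|X|^4;|X|\le\sqrt n]+o(1)=O(\log n)$, and the Gaussian part contributes $o(1)$ to it. From now on $x_a$ and $\K_a$ refer to the modified variables. By the proof of Corollary~\ref{cor}(ii) and Assumption~3(b), this changes \eqref{mean} and \eqref{var} by $o(1)$. Note that in case (b), $\varepsilon\asymp\gamma\asymp\rho\asymp1$ and $h\asymp\tau^2\asymp1/n$.

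Let $\nu\ge1$ be a large constant in case (a), and a large multiple of $\log n$ in case (b). Then
\begin{equation}\label{nu}
\E|x_a^*Ax_a-\tr A|^2\le\nu\|A\|_F^2,\qquad\nu^2\sqrt\ell\to0 .
\end{equation}
In the complex case the same bound holds for $x_a^TAx_a$.

Suppose that state $k$ is regular, and put $B_b=C_b(0)^*G(y_*)C_a(y_*)$. Consider the following boundedly many matrices, all determined by state $k$:
\begin{itemize}
\item the derivatives of $P_{aa}$ of orders $0$ to $4$ at $y_*$;
\item the matrices $vv'^*$ and their first derivatives at $y_*$, where $v,v'$ are columns of $V_a$;
\item $B_1^*B_1$ and $B_2^*B_2$.
\end{itemize}
Let $\xi$ be the vector of the forms $(x^*Ax-\tr A)/\|A\|_F$, as $A$ runs over the nonzero matrices in this list. Call step $k$ \emph{good} if $\|\xi\|_\infty\le c_0h^{-1/2}$. By Lemma~\ref{reg}, we can fix the constant $c_0>0$ so that $|\fb(y_*)|\le1/2$ whenever $\|\xi\|_\infty\le2c_0h^{-1/2}$.

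Let $k_*$ be the first $k\le n$ such that state $k$ is not regular or step $k-1$ is not good. Put $k_*=\infty$ if there is none. This is a stopping time. Sums of random terms below run over $k<\min(k_*,n)$. We write $\E_k,\PP_k$ for conditioning on the first $k$ inserted observations. From now on $\fa,\fb,Q,Z$ and their derivatives are evaluated at $y_*$.

\begin{lemma}\label{tail}
The two sums
\[
\sum_k\PP_k(\text{step $k$ is not good}),\qquad\sum_k\E_k\big\{|\fa||\fb|\min(1,|\fa|+|\fb|)\big\}
\]
are bounded by a deterministic sequence that tends to zero.
\end{lemma}

\begin{proof}
In case (a), the probability and the moments $\E_k|\fa|^{2+\delta}$ and $\E_k|\fb|^{2+\delta}$ are all $\lesssim h^{1+\delta/2}\le h\chi^\delta$. Apply \eqref{sums}.

In case (b), let $\|A\|_F=1$ and $t=c\sqrt n$ with $c>0$ fixed. Write $X_i$ for the coordinates of $x$. Burkholder's inequality, applied twice, bounds the $L^4$ norm of $\sum_{i\ne j}A_{ij}\bar X_iX_j$ by $O(\sqrt\nu)$. So this sum exceeds $t$ with probability $O(\nu^2/n^2)$. For the diagonal part we use the Fuk--Nagaev inequality \cite[Lemma~2.3]{Pe}: independent centred real variables $Y_i$ satisfy
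\[
\PP\Big(\Big|\sum_iY_i\Big|\ge t\Big)\le\sum_i\PP(|Y_i|\ge t/2)+O\Big(t^{-4}\Big\{\sum_i\E Y_i^2\Big\}^2\Big).
\]
Apply it to the real and imaginary parts of $A_{ii}(|X_i|^2-1)$. By the tail condition, the right side is $o(t^{-2})\sum_i|A_{ii}|^2+O(\nu^2/n^2)=o(1/n)$, uniformly in $A$. This bounds the first sum.

For the second sum, let $v$ be a column of $V_a$. Write $|v^*x|^2=\sum_i|v_i|^2|X_i|^2+Y_0$, where $\|Y_0\|_4\lesssim\sqrt\nu$ as above. Let $Q^{(i)}$ be $Q$ with the terms that involve $X_i$ removed. Since $\|P_{aa}\|\lesssim\ell$, we have $\E_k|X_i|^2|Q-Q^{(i)}|\lesssim\nu\ell$. By independence, $\||X_i|^2Q^{(i)}\|_2\lesssim\nu$. Therefore
\[
|v^*x|^2(1+|Q|)\le Y'+Y'',\qquad\E_kY'\lesssim\nu\ell,\qquad\|Y''\|_{4/3}\lesssim\nu .
\]
Also $\|\min(1,|\fa|+|\fb|)\|_4\lesssim(\nu/n)^{1/4}$. By H\"older's inequality the second sum is $\lesssim\nu\ell+\nu^{5/4}n^{-1/4}$.
\end{proof}

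\subsection{Propagation of regularity}

\begin{lemma}\label{prop}
$\PP(k_*=\infty)\to1$. On this event, $H_n(0)^\circ$ is invertible and has the same inertia as $H_0(0)^\circ$.
\end{lemma}

\begin{proof}
Consider a good step from a regular state. By Lemma~\ref{reg}, the inertia of $H_k(y)^\circ$ is constant between $0$ and $y_*$. The rank-one insertion multiplies the determinant by a positive number, since $1+\fb\ge1/2$. So it too preserves invertibility and inertia. It remains to control the errors. We differentiate \eqref{rec} at $y=0$ and regard the result as a function of $\xi$.

\emph{Step 1: the value at $\xi=0$.} Here $\fb=\tau\partial_af$. Let $1\le j\le4$. Taylor's formula and Lemma~\ref{reg} give
\[
\nabla^j(f+\tau\partial_af)(y_*)=\nabla^jf(0)+O\big(\tau^2\pi^{j+2}+\tau^2\eta\gamma^j/\sqrt\varepsilon\big).
\]
The terms of order at least three in $\log(1+\tau\partial_af)$ contribute $O(\tau^3\varepsilon^{-3/2}\gamma^j)$. Moving the quadratic term from $y_*$ to $0$ costs the same. Since $\eta\varepsilon^{-3/2}\gamma^j\le\ell^5\gamma^j\le\ell\pi^j$, the value of $\nabla^jf_{k+1}(0)$ at $\xi=0$ is
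\begin{equation}\label{burg}
\nabla^j\big\{f-\tfrac12\tau^2(\partial_af)^2\big\}(0)+O\big(\tau^2(1+\gamma^2)\ell\pi^j\big).
\end{equation}
With $\varphi=f-\bar f$,
\[
-\tfrac12(\partial_af)^2=-\tfrac12(\partial_a\bar f)^2+(\e_a^TR_ky)\,\partial_a\varphi-s(\e_a^Tg_k)\,\partial_a\varphi-\tfrac12(\partial_a\varphi)^2 .
\]
The $j$th derivatives of the last two terms are $O(\gamma\pi^{j+1})=O(\gamma^2\ell\pi^j)$. The first term has gradient $sR_k\e_a\e_a^Tg_k$ and Hessian $-R_k\e_a\e_a^TR_k$ at $0$. By \eqref{Psi}, it turns $\bar f_k$ into $\bar f_{k+1}$, up to a constant and the error in \eqref{burg}. The second term applies $R_k\e_a\e_a^T$ to each index of $\cE_k^j$ in turn. It therefore turns $\cE_k^j$ into $\Psi_k^{\otimes j}\cE_k^j$, up to $O(\ell^{10}\tau^2\pi^j)$. So, at $\xi=0$,
\begin{equation}\label{drift}
\cE_{k+1}^j=\Psi_k^{\otimes j}\cE_k^j+O\big(\tau^2(1+\gamma^2)\ell\pi^j\big).
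\end{equation}

For $w$, Lemma~\ref{reg} gives $|\nabla^{i+1}w|\lesssim\gamma\pi^i$. The value of $\nabla w_{k+1}(0)$ at $\xi=0$ is
\[
\nabla\Big(w+\tau\partial_aw-\frac{\tau^2\partial_aw\,\partial_af}{1+\tau\partial_af}\Big)(y_*)
=\nabla w(0)+\tau^2R_k\e_a\otimes\partial_aw(0)+O(\tau^2\gamma^2\pi).
\]
Thus $\cE^w$ satisfies \eqref{drift} with $j=1$ and with $\gamma$ in place of $\pi$.

\emph{Step 2: the dependence on $\xi$.} Treat the components of $\xi$ as free complex variables with $\|\xi\|_\infty\le2c_0h^{-1/2}$. By Lemma~\ref{reg} and \eqref{sc},
\[
|\fb|\le\tfrac12,\qquad|\nabla^i\fb|\lesssim\frac{\tau\gamma^i}{\sqrt\varepsilon}+\frac{\pi^{i+1}}\rho\lesssim\chi\pi^i\quad(1\le i\le4),\qquad
|\fa|\lesssim\frac\gamma\rho,\qquad|\nabla\fa|\lesssim\gamma\chi .
\]
So $\pi^{-j}\nabla^j\log(1+\fb)$ and $\gamma^{-1}\nabla\{\fa/(1+\fb)\}$ are analytic in $\xi$ and $O(\chi)$ on this polydisc. By Cauchy's estimates, on a good step each equals its value at $\xi=0$, plus a linear form in $\xi$ with coefficients $O(\sqrt h\chi)$, plus $O(h\chi|\xi|^2)$. Consequently, on a good step,
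\[
\cE_{k+1}^j=\Psi_k^{\otimes j}\cE_k^j+\pi_k^j(\mu_k+\mu_k'),\qquad|\mu_k'|\lesssim\tau^2(1+\gamma^2)\ell+h\chi|\xi|^2 .
\]
Here $\mu_k$ is the linear form, which is defined whether or not the step is good. It satisfies $\E_k\mu_k=0$ and $\E_k|\mu_k|^2\lesssim\nu h\chi^2$.

\emph{Step 3: summation.} By Lemma~\ref{tail}, all steps $k<k_*$ are good with probability tending to one. On this event, for $l\le\min(k_*,n)$,
\[
\cE_l^j=(\Phi_l\Phi_0^{-1})^{\otimes j}\cE_0^j+\sum_{k<l}(\Phi_l+R_lT_{k+1})^{\otimes j}\pi_k^j(\mu_k+\mu_k').
\]
Divide by $\pi_l^j$. By Lemmas~\ref{ric} and~\ref{init}, the first term is $O(\ell)$. The terms with $\mu_k'$ are bounded by a multiple of $\sum_k|\mu_k'|$, which is $O_P(\nu\ell)$ by \eqref{sums}.

For the terms with $\mu_k$, expand the tensor power. Each of the $2^j$ resulting sums is a bounded operator, depending only on $l$, applied to
\[
\sum_{k<l}(\varepsilon_l/\varepsilon_k)^{j-i}\tilde\mu_k .
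\]
Here $0\le i\le j$, and $\tilde\mu_k$ is $\mu_k$ with the contraction $T_{k+1}/\varepsilon_k$ applied to $i$ of its indices. The weights are monotone in $k$ and at most $1$. Summation by parts and Doob's inequality bound these sums by $O_P(\sqrt\nu\,\ell)$, uniformly in $l$. The same argument applies to $\cE^w$. We conclude that
\[
\max_{l\le\min(k_*,n)}\Big(\sum_{j=1}^4\frac{|\cE_l^j|}{\pi_l^j}+\frac{|\cE_l^w|}{\gamma_l}\Big)=O_P(\nu\ell)=o_P(\sqrt\ell).
\]
So, with probability tending to one, state $\min(k_*,n)$ is regular and all earlier steps are good. This forces $k_*=\infty$.
\end{proof}

\subsection{Conservation of the fourth cumulant terms}

Fix $b$, and let $v^1,\dots,v^4$ be columns of $V_b(0)$ with fixed indices. In state $k$ put
\[
\mathcal X_k=\K_b(v^1v^{2*},v^3v^{4*}),\qquad\mathcal Y_k=\K_b(P_{bb}(0),v^1v^{2*}).
\]

\begin{lemma}\label{cum}
Uniformly in $k\le n$,
\[
\mathcal X_k=\Big(\frac{M_{b,k}}{M_{b,0}}\Big)^2\mathcal X_0+O_P(\nu^2\sqrt\ell)\,\gamma^2,\qquad
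\mathcal Y_k=\Big(\frac{M_{b,k}}{M_{b,0}}\Big)^2\mathcal Y_0+O_P(\nu^2\sqrt\ell)\,\gamma\rho_{(b)} .
\]
For $k<n$, the same holds if $\mathcal X_k$ and $\mathcal Y_k$ are evaluated at $y_*$.
\end{lemma}

\begin{proof}
Regard $\K_b$ as a tensor with four indices. By \eqref{nu}, however its indices are split into two pairs, it is a bilinear form of norm $\lesssim\nu$ for the Frobenius norms. In the real case this uses the symmetry of the tensor. In the complex case it uses the bound on $x^TAx$. By Lemma~\ref{reg}, moving from $0$ to $y_*$ changes $\mathcal X_k/\gamma^2$ and $\mathcal Y_k/(\gamma\rho_{(b)})$ by $O(\nu\tau\pi)$. So it suffices to work at $y=0$, on the event $k_*=\infty$.

Let $P=P_{bb}(0)$, let $v$ be a column of $V_b(0)$, and let $\tilde v$ be the column of $V_a(y_*)$ with the same index. Define
\[
\Delta P=\frac{M_{b,k}}{M_{b,k+1}}P_{k+1}-P_k,\qquad\Delta v=\Big(\frac{M_{b,k}}{M_{b,k+1}}\Big)^{1/2}v_{k+1}-v_k .
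\]
Put $B=B_b$ and $\zeta=Bx$. By \eqref{wood}, $B=\sigma_bP_{ba}(0)\{I+O(\tau\pi)\}$, so $\|B\|\lesssim\pi$ and $\|B\|_F\lesssim\rho_{(b)}$. Applying \eqref{wood} to the move from $0$ to $y_*$, and then to the insertion, gives
\begin{align*}
\Delta P&=\sigma_a\sigma_b\tau\Big(BB^*-\frac{\zeta\zeta^*}{1+\fb}\Big)+O(h\chi^2\rho_{(b)}),\\
\Delta v&=\sigma_a\tau\Big(B\tilde v-\frac{\zeta\,x^*\tilde v}{1+\fb}\Big)+O(h\chi^2\sqrt\gamma),
\end{align*}
with errors in the Frobenius and Euclidean norms.

Expand $(M_{b,k}/M_{b,k+1})^2\mathcal X_{k+1}-\mathcal X_k$ multilinearly in the increments, and divide by $\nu\gamma^2$. Do the same for $\mathcal Y$, dividing by $\nu\gamma\rho_{(b)}$. We claim that on a good step each term is the sum of two parts. One is a martingale difference of conditional variance $\lesssim\nu h\chi^2$. The other is dominated by a variable of conditional mean $\lesssim\nu h\sqrt\chi$.

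\emph{One increment.} Up to $O(h\chi^2)$, the term is $\tau\{\tr A-x^*Ax/(1+\fb)\}$, where $A$ is determined by state $k$ and $|\tr A|+\|A\|_F\lesssim\pi$. This is the martingale difference $\tau(\tr A-x^*Ax)$, plus a remainder at most $2\tau|x^*Ax||\fb|$. Since $\E_k\fb^2\lesssim\nu h$, this bound has mean $\lesssim\nu\tau\pi\sqrt h=\nu h\chi$.

\emph{Two increments.} Measure $\Delta P$ relative to $\rho_{(b)}$ and $\Delta v$ relative to $\sqrt\gamma$. The parts without $x$ have relative size $\lesssim\sqrt h\chi$. The parts with $x$ are dominated by variables of relative mean $\lesssim\sqrt h$. So only products of two parts with $x$ need further work.

Two increments of columns give at most a multiple of
\[
\tau^2\gamma^{-1}|x^*\tilde v||x^*\tilde v'||\zeta^*A\zeta|,\qquad\|A\|_F\lesssim1,
\]
or the same expression with $\zeta^TA\zeta$. Both quadratic forms have $L^2$ norm $\lesssim\sqrt\nu\,\pi\rho$. So the mean is $\lesssim\nu\tau^2\pi\rho=\nu h\chi$.

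The pair $\Delta P,\Delta v$ gives at most a multiple of
\[
\frac{\tau^2|x^*\tilde v|}{\sqrt\gamma\,\rho_{(b)}}\Big|\sum_i\zeta_i\,\zeta^*\mathsf T_i\zeta\Big|,\qquad
\tr(\mathsf T_iA)=\frac{\K_b(A,o_iv^*)}{\nu\sqrt\gamma}.
\]
Here $v$ is the column without an increment. Coordinates are taken in an orthonormal eigenbasis $(o_i)$ of $BB^*$, with eigenvalues $\vartheta_i$. The bound on $\K_b$ gives $\|\mathsf T_i\|_F\lesssim1$ and $\sum_i|\tr(\mathsf T_iA)|^2\lesssim\|A\|_F^2$. Also $(\mathsf T_i)_{lj}$ is symmetric in $i$ and $j$. Therefore
\[
\sum_i\E_k|\zeta^*\mathsf T_i\zeta|^2\lesssim\|BB^*\|_F^2+\nu\sum_{i,j,l}|(\mathsf T_i)_{lj}|^2\vartheta_j\vartheta_l
\lesssim\pi^2\rho_{(b)}^2+\nu\pi^2\sum_j\vartheta_j\|\mathsf T_j\|_F^2\lesssim\nu\pi^2\rho_{(b)}^2 .
\]
Since $\E_k|x^*\tilde v|^2\|\zeta\|^2\lesssim\nu\gamma\rho_{(b)}^2$, Cauchy--Schwarz again gives a mean $\lesssim\nu h\chi$.

\emph{Three or four increments.} On a good step, $|x^*\tilde v|^2\lesssim\gamma h^{-1/2}$ and
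\[
\|\zeta\|^2\lesssim\rho_{(b)}^2+\pi\rho_{(b)}h^{-1/2}\lesssim\pi\rho_{(b)}h^{-1/2}.
\]
So every increment has relative size $\lesssim\sqrt\chi$. At least two of the increments are of columns, and $\|\Delta v\|^2/\gamma$ is dominated by a variable of mean $\lesssim\nu h$. This proves the claim.

The deterministic sequences $\gamma^2/M_{b,k}^2$ and $\gamma\rho_{(b)}/M_{b,k}^2$ are nondecreasing in $k$. Sum the increments of $\mathcal X_k/M_{b,k}^2$ and $\mathcal Y_k/M_{b,k}^2$. Summation by parts, Doob's inequality and \eqref{sums} finish the proof, as in Lemma~\ref{prop}.
\end{proof}

\subsection{Proof of Theorem~\ref{IP}}

For $j\notin J$ we have $\sqrt q\,|\beta_j/\alpha-1|\ge\min(\sqrt q/2,L^{-1/3})\to\infty$, while the $b_j$ are bounded. So $H_0(0)^\circ$ has exactly $j_0$ positive eigenvalues. Lemma~\ref{prop} gives the first assertion.

For the second, pass to a subsequence along which \eqref{mean} and \eqref{var} converge. We have $w_0(0)=\diag(b_j)$ and $(w+\tau\partial_aw)(y_*)=w(0)+O(\tau^2\gamma\pi)$. On the event $k_*=\infty$, \eqref{rec} and \eqref{sums} therefore give
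\begin{equation}\label{final}
\sqrt q\,\mathcal S(H(s))=w_n(0)=\diag(b_j)+\sum_k\tau Z-\sum_k\frac{\fa\fb}{1+\fb}+O(\ell).
\end{equation}
Fix a Hermitian $m\times m$ matrix $A$, real in the real case.

\emph{The mean.} By Lemma~\ref{tail}, removing the denominators in \eqref{final} costs $o_P(1)$. The same lemma gives $\sum_k\E_k\min(|\fa\fb|,|\fa\fb|^2)\to0$. Split $\fa\fb$ at modulus $1$, and use the second moment for the small part and the first moment for the large part. This shows that $\sum_k(\fa\fb-\E_k\fa\fb)=o_P(1)$. Next,
\[
\E_k\tr(A\fa\fb)=\tau^2\Big[\tr(A\,\partial_aw)\,\partial_af+\sigma_a\mathsf c\tr(AV_a^*P_{aa}V_a)+\sigma_a\K_a(P_{aa},V_aAV_a^*)\Big].
\]
The first term in brackets is $s(\e_a^Tg_k)^2\tr A+O(\sqrt\ell\gamma^2)$. By \eqref{Psi}, it contributes $s\tr A+o(1)$ to the sum. The second term is $O(\gamma\pi)$ and contributes $O(\ell)$. For the third we use Lemma~\ref{cum}, \eqref{P0}, \eqref{sums} and the identity
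\begin{equation}\label{weight}
\tau^2(M_{a,k}/M_{a,0})^2\eta_a^2r_a^2=n_a^{-2}.
\end{equation}
The $n_a$ steps of sample $a$ then contribute $\sigma_a\sqrt q\,n_a^{-1}\K_a(\Pi_a,U_aAU_a^*)+o_P(1)$. Hence
\[
\tr\{Aw_n(0)\}=\E\tr(A\Omega_n)-s\tr A+\sum_k\tau\tr(AZ)+o_P(1).
\]

\emph{The variance.} The last sum is a martingale, with conditional variance
\[
\sum_k\tau^2\big[\mathsf c\tr\{(AV_a^*V_a)^2\}+\K_a(V_aAV_a^*,V_aAV_a^*)\big].
\]
Since $V_a^*V_a=\sigma_a(\e_a^Tg_k)I+O(\sqrt\ell\gamma)$, the first part tends to $\mathsf c\tr A^2$ by \eqref{Psi}. By Lemma~\ref{cum}, \eqref{P0} and \eqref{weight}, the second part is the sum over $a$ in \eqref{var}, up to $o_P(1)$.

\emph{The Lindeberg condition.} In case (a), $\sum_k\E_k|\tau Z|^{2+\delta}\lesssim\sum_kh\chi^\delta\to0$. In case (b), it suffices to show for each $c>0$ that
\[
\max_k\E_k\big[|v^*x|^4;\,|v^*x|^2>c\sqrt n\big]\to0
\]
in probability, where $v$ is a column of $V_a(y_*)$. Write each coordinate as $X'+X''$, where $X'$ is the centred truncation at a fixed level $K'$. Using sixth moments for the bounded part and fourth moments for the rest, the expectation is at most a constant times
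\[
O_{K',c}(n^{-1/2})+(\E|X''|^2)^2+\E|X''|^4\,\|v\|_4^4 .
\]
If the original fourth moment is finite, let $n\to\infty$ and then $K'\to\infty$. If it is infinite, the last term is $\lesssim\K_a(vv^*,vv^*)$. This tends to zero in probability, uniformly in $k$, by Lemma~\ref{cum} and Assumption~3(b). The other two terms are treated as before.

A martingale array that satisfies the conditional Lindeberg condition, and whose conditional variance converges in probability to a constant, has a centred normal limit with that variance \cite[Corollary~3.1]{HH}. Thus $\tr\{Aw_n(0)\}\approx\tr\{A(\Omega_n-sI)\}$ for every $A$. The Cram\'er--Wold device completes the proof. \qed

\end{document}
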